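# A short proof of bootstrap consistency for linear spectral statistics in elliptical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Lopes proved that a parametric bootstrap is consistent for linear spectral statistics of high-dimensional elliptical data. Their proof rests on a central limit theorem for these statistics. We give a short proof that uses no central limit theorem. We show that the law of the centered statistic is stable under changes of the two model parameters, uniformly in the dimension. This takes one first-order resolvent estimate and a Lindeberg replacement of the radii. The same estimate leads to the consistency of both parameter estimators. The proof imports only textbook facts and needs weaker hypotheses than the original.

## 1. Statement and previous work

### The model

Let $u_1,\dots,u_n$ be independent and uniform on the unit sphere of $\mathbb R^p$. Let $r_1,\dots,r_n$ be independent copies of a random variable $r\ge0$ with $\mathbb Er=1$, independent of the $u_i$. For a positive semidefinite matrix $\Sigma$, put
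$$x_i=\sqrt{pr_i}\,\Sigma^{1/2}u_i,\qquad S=\frac1n\sum_{i=1}^n x_ix_i^\top,\qquad c_n=\frac pn,\qquad \tau(r)=p\operatorname{Var}r .$$
Write $H_A$ for the empirical eigenvalue distribution of a symmetric matrix $A$, and $\Psi(H,c)$ for the Marchenko–Pastur law, recalled in Section 2.

Fix real functions $f=(f_1,\dots,f_k)$ that are $C^\infty$ on an open set containing $[0,\infty)$. The centered linear spectral statistic is
$$L(\Sigma,r)=\operatorname{tr}f(S)-p\int f\,d\Psi(H_\Sigma,c_n)\in\mathbb R^k .$$
In the notation of Wang and Lopes [WL], $pr_i=\xi_i^2$ and $L=p\{T_n(\mathbf f)-\vartheta_n(\mathbf f)\}$.

Fix $M\ge1$ and $\varepsilon\in(0,1]$. Call $(\Sigma,r)$ *admissible* if
$$M^{-1}\le c_n\le M,\qquad \|\Sigma\|\le M,\qquad \mathbb E|\sqrt p\,(r-1)|^{2+\varepsilon}\le M .$$
This implies $\tau(r)\le M$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\mathcal L$ for a law, and $d_{\rm LP}$ for the Lévy–Prohorov metric.

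### The bootstrap

The method of [WL] estimates $\tau(r)$ by
$$\hat\tau=\Big(2+(p+2)\frac{\hat\beta-2\hat\alpha}{(\operatorname{tr}S)^2+2\hat\alpha}\Big)_+,\qquad \hat\alpha=\operatorname{tr}S^2-\frac{(\operatorname{tr}S)^2}{n},$$
where $\hat\beta$ is the sample variance of $|x_1|^2,\dots,|x_n|^2$. Their $\hat\varsigma_n^2$ equals $p\hat\tau$.

It estimates the spectrum by QuEST [LW]. For $\theta\in[0,\infty)^p$, let $F_\theta=\Psi(H_{\operatorname{diag}\theta},c_n)$. Let $q_j(\theta)$ be the average of the quantile function of $F_\theta$ over $((j-1)/p,\,j/p)$. The QuEST estimate $\hat\theta_1\le\dots\le\hat\theta_p$ minimizes
$$D(\theta)=\frac1p\sum_{j=1}^p(q_j(\theta)-\lambda_j)^2,$$
where $\lambda_1\le\dots\le\lambda_p$ are the eigenvalues of $S$.

Let $\tilde\Sigma$ be diagonal with entries $\min(\hat\theta_j,\|S\|+1)$. Let $r^*$ be Gamma distributed with mean $1$ and variance $\hat\tau/p$, with $r^*=1$ if $\hat\tau=0$. Given the data $X=(x_1,\dots,x_n)$, the bootstrap statistic is a fresh draw of $L(\tilde\Sigma,r^*)$.

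**Theorem 1.** *Let $(\Sigma,r)$ depend on $n$ and be admissible for all large $n$. Suppose that $c_n\to c$, $\tau(r)\to\tau$, and $H_\Sigma\Rightarrow H\ne\delta_0$. Then*
$$d_{\rm LP}\Big(\mathcal L\big(L(\Sigma,r)\big),\ \mathcal L\big(L(\tilde\Sigma,r^*)\mid X\big)\Big)\to0\quad\text{in probability.}$$

This contains the main theorem of [WL], their Theorem 2. That theorem assumes in addition that:

- $c\neq1$;
- $f$ is analytic;
- the moment condition holds with exponent $4+\varepsilon$;
- the eigenvalues of $\Sigma$ are bounded away from $0$, and the support of $H$ is a finite union of intervals.

### The known proof

The only earlier proof I know is that of [WL]. It shows that both laws converge to the same Gaussian law, using the central limit theorem of Hu, Li, Liu and Zhou [HLLZ], an elliptical extension of the Bai–Silverstein theorem.

To treat the estimators, it also uses the Bai–Zhou extension of the Marchenko–Pastur theorem, the Yin–Bai–Krishnaiah theorem with an almost-sure truncation argument, the consistency proof in [LW], and several mixed-moment computations. The earlier theorem of Lopes, Blandino and Aue [LBA] for independent components follows the same plan, with the central limit theorem of Najim and Yao [NY].

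### What is new

We use none of those results. We compare the two laws directly through the following inequality.

**Theorem 2.** *For admissible pairs $(\Sigma,r)$ and $(\Sigma',r')$ with the same $n$ and $p$,*
$$d_{\rm LP}\big(\mathcal L(L(\Sigma,r)),\mathcal L(L(\Sigma',r'))\big)\le C\Big(\frac{\|\Sigma-\Sigma'\|_F}{\sqrt n}+|\tau(r)-\tau(r')|+n^{-\varepsilon/2}\Big)^{1/4},$$
*where $C$ depends only on $M,\varepsilon,f$. Moreover, $L(\Sigma,r)=O_{\mathbb P}(1)$ along any admissible sequence with $n\to\infty$.*

The main idea is to differentiate the centered statistic with respect to $\Sigma$. The derivative is given by the error in a first-order resolvent approximation, so it is enough to bound that error. We never compute a limiting mean or covariance. Asymptotic normality is not part of Theorem 1, and we neither use nor prove it.

The individual techniques are known. Frobenius-norm resolvent estimates like our Lemma 3 appear, under other hypotheses, in work of Chouard [C] and of Stark and Dörnemann [SD]. We prove the version we need in full. Its last step follows an idea of Haagerup and Thorbjørnsen [HT]. Smooth test functions are handled by the Helffer–Sjöstrand formula, as in [NY]. Our treatment of QuEST combines the minimization argument of [LW] with inversion of the Marchenko–Pastur equation, as in El Karoui [EK].

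## 2. Tools

Throughout, $z\in\mathbb C^+$ and $\eta=\operatorname{Im}z$. For a complex random variable, $\operatorname{Var}V=\mathbb E|V-\mathbb EV|^2$.

### Textbook facts

**(a) The Marchenko–Pastur law** [BS, YZB]. Let $H$ be a probability measure on $[0,a]$, and let $c>0$. Both $\Psi(H,c)$ and $\nu=(1-c)\delta_0+c\Psi(H,c)$ are probability measures on $[0,a(1+\sqrt c)^2]$. The Stieltjes transform $m(z)=\int(x-z)^{-1}d\nu(x)$ is the unique solution $w\in\mathbb C^+$ of
$$z=\varphi(w):=-\frac1w+c\int\frac{t}{1+tw}\,dH(t).\tag{1}$$
If the first two moments of $H$ are $\mu_1,\mu_2$, those of $\Psi(H,c)$ are $\mu_1$ and $\mu_2+c\mu_1^2$.

**(b) The continuity theorem.** If Stieltjes transforms of probability measures converge, on a nonempty open subset of $\mathbb C^+$, to the transform of a probability measure, then the measures converge weakly.

**(c) The Helffer–Sjöstrand formula** [D, §2.2]. For real $f\in C_c^\infty(\mathbb R)$ there is a bounded set $\Omega\subset\mathbb C^+$ such that, for every $N\geq 1$, one can write
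$$f(x)=\operatorname{Re}\int_\Omega\frac{\omega_N(z)}{x-z}\,d^2z\qquad\text{with }|\omega_N(z)|\le C_N\eta^N .$$

**(d) The Efron–Stein inequality.** If $V$ is a square-integrable function of independent $y_1,\dots,y_n$, and $V_i$ is any function of $(y_j)_{j\neq i}$, then $\operatorname{Var}V\le\sum_i\mathbb E|V-V_i|^2$.

**(e) A crude norm bound** [V, Theorems 3.4.6 and 4.6.1]. For $U=[u_1,\dots,u_n]$, an absolute constant $C$, and all $s\ge0$,
$$\mathbb P\big(\sqrt p\,\|U\|>C(\sqrt n+\sqrt p+s)\big)\le2e^{-s^2}.$$

### Three elementary estimates

First, let $w$ be the Stieltjes transform at $z$ of a probability measure on $[0,\infty)$ with mean $a$. Then
$$|w|\le\frac1\eta,\qquad \operatorname{Im}w\ge\frac{\eta}{(a+|z|)^2},\qquad |1+tw|\ge\frac{\eta}{|z|}\quad(t\ge0).\tag{2}$$
The second bound follows from Jensen's inequality. The third holds because $\operatorname{Im}(zw)\ge0$.

Second, let $(\Sigma,r)$ be admissible. Put $y_i=\sqrt{c_nr_i}\,u_i$ and $Y=[y_1,\dots,y_n]$, so that $S=\Sigma^{1/2}YY^\top\Sigma^{1/2}$. Write $u_1=Z/|Z|$ with $Z$ standard Gaussian, so that $u_1$ is independent of $|Z|$. For real symmetric $A$, we have $\mathbb E(Z^\top AZ)^2=(\operatorname{tr}A)^2+2\operatorname{tr}A^2$ and $\mathbb E|Z|^4=p(p+2)$. Hence
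$$\operatorname{Var}(n\,y_1^\top Ay_1)=\frac{(\tau(r)-2)(\operatorname{tr}A)^2+2(p+\tau(r))\operatorname{tr}A^2}{p+2}.\tag{3}$$
Symmetrizing and taking real and imaginary parts gives, for every complex $A$,
$$\mathbb E\,y_1^\top Ay_1=\frac{\operatorname{tr}A}n,\qquad \operatorname{Var}(y_1^\top Ay_1)\le \frac{C\|A\|_F^2}{n^2}.\tag{4}$$

Third, Markov's inequality gives $\mathbb P(\max_ir_i>2)\le nMp^{-1-\varepsilon/2}$. Together with (a) and (e), this gives a constant $b=b(M)$ such that
$$\operatorname{supp}\Psi(H_\Sigma,c_n)\subset[0,b],\qquad \mathbb P(\|S\|>b)\le Cn^{-\varepsilon/2}.\tag{5}$$
If $r\le2$ almost surely, then (e) also shows that each moment of $\|Y\|$ is bounded uniformly in $n$.

## 3. Changing the covariance matrix

In this section $(\Sigma,r)$ is admissible and $r\le2$. Let $m=m(z)$ solve (1) for $(H_\Sigma,c_n)$, and define
$$G=(Y^\top\Sigma Y-z)^{-1},\qquad K=YGY^\top,\qquad \Pi=m(I+m\Sigma)^{-1}.$$
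We restrict $z$ to a fixed bounded subset of $\mathbb C^+$. The notation $a\lesssim a'$, or $a=O(a')$, means $|a|\le C\eta^{-N}a'$, where $C$ and $N$ depend only on $M$ and that set.

**Lemma 3.** *For every deterministic complex $p\times p$ matrix $A$,*
$$\|\operatorname{tr}A(K-\Pi)\|_{L^2}\lesssim\rho:=\|A\|_F/\sqrt n .$$

**Proof.** Write $Y=[y,Y_1]$, and define $G_1,K_1$ using $Y_1$ in place of $Y$. Put $R=I-K_1\Sigma$. This matrix is independent of $y$, and $\|R\|\le1+M\|Y\|^2/\eta$. Thus $\mathbb E\|R\|^6\lesssim1$.

Let $\gamma=G_{11}$ and $v=Y_1^\top\Sigma y$. Block inversion gives
$$\frac1\gamma=y^\top\Sigma y-z-v^\top G_1v,\qquad G=\begin{pmatrix}0&0\\0&G_1\end{pmatrix}+\gamma\begin{pmatrix}1\\-G_1v\end{pmatrix}\begin{pmatrix}1\\-G_1v\end{pmatrix}^{\!\top}.$$
Therefore
$$\frac1\gamma=y^\top\Sigma Ry-z,\qquad YGe_1=\gamma Ry,\qquad K=K_1+\gamma Ryy^\top R^\top.\tag{6}$$

Since $\operatorname{Im}v^\top G_1v\ge0$, the number $1/\gamma$ lies in the half-plane $\{\operatorname{Im}w\le-\eta\}$. On this convex set, $w\mapsto1/w$ is $\eta^{-2}$-Lipschitz. So
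$$|\gamma|\le\eta^{-1},\qquad \operatorname{Var}\gamma\le\eta^{-4}\operatorname{Var}(y^\top\Sigma Ry).\tag{7}$$
Let $\mathbb E_1$ and $\operatorname{Var}_1$ denote mean and variance conditional on $Y_1$. Inequality (7) holds for $\operatorname{Var}_1$ as well.

*Step 1: the variance.* By (6), $\operatorname{tr}A(K-K_1)=\gamma Q$, where $Q=y^\top R^\top ARy$. By (4) and (7),
$$|\mathbb E_1Q|\lesssim\|R\|^2\rho,\qquad \operatorname{Var}_1Q\lesssim\frac{\|R\|^4\rho^2}n,\qquad \operatorname{Var}_1\gamma\lesssim\frac{\|R\|^2}n .$$
It follows that $\|\gamma Q\|_{L^2}\lesssim\rho$, and that
$$\gamma Q-(\mathbb E_1\gamma)(\mathbb E_1Q)=\gamma(Q-\mathbb E_1Q)+(\gamma-\mathbb E_1\gamma)\mathbb E_1Q$$
has $L^2$ norm $\lesssim\rho/\sqrt n$.

Apply (d) with $V=\operatorname{tr}AK$ and $V_1=\operatorname{tr}AK_1+(\mathbb E_1\gamma)(\mathbb E_1Q)$, treating the other columns symmetrically. We obtain
$$\operatorname{Var}(\operatorname{tr}AK)\lesssim\rho^2,\qquad \|\operatorname{tr}A(K-K_1)\|_{L^2}\lesssim\rho.\tag{8}$$

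*Step 2: the mean.* Applying both parts of (8) to $\Sigma A$ gives $\operatorname{Var}(\operatorname{tr}\Sigma AK_1)\lesssim\rho^2$. Since $\operatorname{tr}AR=\operatorname{tr}A-\operatorname{tr}\Sigma AK_1$, (4) gives
$$\operatorname{Var}(y^\top ARy)=\mathbb E\operatorname{Var}_1(y^\top ARy)+n^{-2}\operatorname{Var}(\operatorname{tr}AR)\lesssim\rho^2/n .$$
Taking $A=\Sigma$ and using (7), we also get $\operatorname{Var}\gamma\lesssim1/n$.

Let $g=\mathbb E\gamma=n^{-1}\mathbb E\operatorname{tr}G$. This is the Stieltjes transform of a probability measure on $[0,\infty)$ with mean $\operatorname{tr}\Sigma/n$, so (2) applies to it.

Now $\operatorname{tr}AK=\sum_iy_i^\top AYGe_i$. Use symmetry and (6), then Cauchy–Schwarz with the last two variance bounds, and finally (8):
$$\begin{aligned}
\mathbb E\operatorname{tr}AK&=n\,\mathbb E[\gamma\,y^\top ARy]\\
&=g\,\mathbb E\operatorname{tr}AR+O(\rho)\\
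&=g\operatorname{tr}A-g\,\mathbb E\operatorname{tr}\Sigma AK+O(\rho).
\end{aligned}$$
That is, $\mathbb E\operatorname{tr}[(I+g\Sigma)AK]=g\operatorname{tr}A+O(\rho)$. By (2), $\|(I+g\Sigma)^{-1}\|\lesssim1$. Replacing $A$ by $(I+g\Sigma)^{-1}A$ yields
$$\mathbb E\operatorname{tr}AK=\operatorname{tr}\big[A\,g(I+g\Sigma)^{-1}\big]+O(\rho).\tag{9}$$

*Step 3: replacing $g$ by $m$.* Take $A=\Sigma$ in (9). Since $\operatorname{tr}\Sigma K=n+z\operatorname{tr}G$, this gives $zg=g\varphi(g)+O(1/n)$. By (2), $1/|g|\lesssim1$. Hence $z'=\varphi(g)$ satisfies $|z'-z|\lesssim1/n$.

If $|z'-z|\le\eta/2$, then $z'\in\mathbb C^+$, and uniqueness in (1) gives $g=m(z')$. In that case $|g-m|\le2|z'-z|/\eta^2$. Otherwise, $|g-m|\le2/\eta\le4|z'-z|/\eta^2$. In both cases $|g-m|\lesssim1/n$.

Consequently,
$$g(I+g\Sigma)^{-1}-\Pi=(g-m)(I+g\Sigma)^{-1}(I+m\Sigma)^{-1}$$
has Frobenius norm $\lesssim n^{-1/2}$. Thus (9) gives $\mathbb E\operatorname{tr}A(K-\Pi)=O(\rho)$. Combine this with (8). ∎

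**Lemma 4.** *Let $f$ be smooth and compactly supported. Let $(\Sigma,r)$ and $(\Sigma',r)$ be admissible, with $r\le2$. If both statistics are built from the same $Y$, then*
$$\|L(\Sigma,r)-L(\Sigma',r)\|_{L^2}\le C\,\|\Sigma-\Sigma'\|_F/\sqrt n .$$

**Proof.** We may take $k=1$. Put $\Delta=\Sigma'-\Sigma$ and $\Sigma_s=\Sigma+s\Delta$ for $s\in[0,1]$. Define $G,K,m,\Pi,\varphi$ using $\Sigma_s$, and put $\ell_s(z)=\operatorname{tr}G-nm$. The matrices $Y^\top\Sigma_sY$ and $\Sigma_s^{1/2}YY^\top\Sigma_s^{1/2}$ have the same nonzero eigenvalues. So (c) and the definition of $\nu$ give
$$L(\Sigma_s,r)=\operatorname{tr}f(Y^\top\Sigma_sY)-n\int f\,d\nu=\operatorname{Re}\int_\Omega\omega_N(z)\,\ell_s(z)\,d^2z.\tag{10}$$

We differentiate $\ell_s$ in $s$. First,
$$\partial_s\operatorname{tr}G=-\operatorname{tr}(\Delta YG^2Y^\top)=-\partial_z\operatorname{tr}\Delta K .$$
Next, differentiating $\varphi(m)=z$ in $z$ gives $\varphi'(m)\,\partial_zm=1$, so $\varphi'(m)\ne0$. The implicit function theorem and uniqueness in (1) then give
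$$n\,\partial_sm=-n\,(\partial_zm)\,(\partial_s\varphi)(m)=-(\partial_zm)\operatorname{tr}\big[\Delta(I+m\Sigma_s)^{-2}\big]=-\partial_z\operatorname{tr}\Delta\Pi .$$
Subtracting,
$$\partial_s\ell_s=-\partial_z\operatorname{tr}\Delta(K-\Pi).$$

Apply Cauchy's formula on the circle of radius $\eta/2$ about $z$. Lemma 3 gives $\|\partial_s\ell_s(z)\|_{L^2}\lesssim\|\Delta\|_F/\sqrt n$, uniformly in $s$. Integrate over $s$ and insert the result in (10), with $N$ large enough to cancel the power of $1/\eta$. ∎

## 4. Changing the radii, and proof of Theorem 2

For random vectors $V,W$ in $\mathbb R^k$, let $d_3(V,W)=\sup_h|\mathbb Eh(V)-\mathbb Eh(W)|$. The supremum is over smooth $h$ whose partial derivatives of orders $0$ to $3$ are bounded by $1$. Then
$$d_{\rm LP}(\mathcal L(V),\mathcal L(W))\le C\,d_3(V,W)^{1/4}.\tag{11}$$
To see this, take a Borel set $B$ and $0<\delta\le1$, and write $B^\delta$ for the $\delta$-neighborhood of $B$. Mollifying the indicator of $B^{\delta/2}$ at scale $\delta/2$ gives
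$$\mathbb P(V\in B)\le\mathbb P(W\in B^\delta)+C\delta^{-3}d_3(V,W).$$
The last term is at most $\delta$ once $\delta^4\ge Cd_3(V,W)$.

**Lemma 5.** *Let $f$ be smooth and compactly supported, and let $(\Sigma,r)$ and $(\Sigma,r')$ be admissible. Then*
$$d_3\big(L(\Sigma,r),L(\Sigma,r')\big)\le C\big(|\tau(r)-\tau(r')|+n^{-\varepsilon/2}\big).$$

**Proof.** We use Lindeberg's method. Write $S=\sum_ir_iv_iv_i^\top$, where $v_i=\sqrt{c_n}\,\Sigma^{1/2}u_i$ satisfies $|v_i|\le M$. With $T=(S-z)^{-1}$,
$$\big|\partial_{r_i}^j\operatorname{tr}T\big|=j!\,\big|(v_i^\top Tv_i)^{j-1}\,v_i^\top T^2v_i\big|\le j!\,M^{2j}\eta^{-j-1}.$$
By (c), the first three derivatives of $L$ in $r_i$ are bounded by a deterministic constant. The same is then true of $h(L)$, for any $h$ in the definition of $d_3$.

Fix all variables except $r_i$, and write $h(L)=\Phi(r_i)$. For $t\ge0$, Taylor's theorem gives
$$\Big|\Phi(t)-\Phi(1)-\Phi'(1)(t-1)-\tfrac12\Phi''(1)(t-1)^2\Big|\le C\min(|t-1|^2,|t-1|^3)\le C|t-1|^{2+\varepsilon}.$$
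Both $r$ and $r'$ have mean $1$. So replacing $r_i$ by an independent copy of $r'$ changes $\mathbb Eh(L)$ by at most
$$C\big(|\tau(r)-\tau(r')|/p+p^{-1-\varepsilon/2}\big).$$
Replace the $n$ radii one at a time and sum these bounds. ∎

**Proof of Theorem 2.** Since $d_{\rm LP}\le1$, we may assume $p\ge M$. Multiply $f$ by a smooth cutoff that equals $1$ on $[0,b]$ and has compact support in the domain of $f$. By (5), this changes each statistic with probability at most $Cn^{-\varepsilon/2}$. We may therefore assume that $f$ is compactly supported.

Let $r^\circ=1\pm\sqrt{\tau(r)/p}$, with a fair random sign. Then $0\le r^\circ\le2$ and $\tau(r^\circ)=\tau(r)$. By Jensen's inequality, $r^\circ$ satisfies the moment condition for admissibility. Apply Lemma 5, Lemma 4 and Lemma 5, in that order, along the chain
$$L(\Sigma,r),\qquad L(\Sigma,r^\circ),\qquad L(\Sigma',r^\circ),\qquad L(\Sigma',r').$$
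The triangle inequality for $d_3$ and (11) give the stated bound.

Finally, $L(0,r^\circ)=0$. Lemma 4 with $\Sigma'=0$ therefore gives $\|L(\Sigma,r^\circ)\|_{L^2}\le C$. By Lemma 5 and (11), the laws of $L(\Sigma,r)$ and $L(\Sigma,r^\circ)$ are at Lévy–Prohorov distance $o(1)$. Hence $L(\Sigma,r)=O_{\mathbb P}(1)$. ∎

## 5. The estimators, and proof of Theorem 1

Assume the hypotheses of Theorem 1. Rotating the data changes neither the statistic nor the estimators. So we may take $\Sigma=\operatorname{diag}(\sigma)$ with $\sigma_1\le\dots\le\sigma_p$. The last assertion of Theorem 2 gives, for every smooth $f$,
$$\int f\,dH_S-\int f\,dF_\sigma\to0\quad\text{in probability.}\tag{12}$$

**Lemma 6.** *$\hat\tau\to\tau$ in probability.*

**Proof.** Let $\mu_1>0$ and $\mu_2$ be the first two moments of $H$. By (a) and (12), applied to $x$ and $x^2$, we have $\operatorname{tr}S/p\to\mu_1$ and $\hat\alpha/p\to\mu_2$ in probability.

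Next, $\hat\beta/p$ is the sample variance of the centered i.i.d. variables
$$\zeta_i=\frac{|x_i|^2-\operatorname{tr}\Sigma}{\sqrt p}=\sqrt p\,(r_i-1)\,u_i^\top\Sigma u_i+\frac{p\,u_i^\top\Sigma u_i-\operatorname{tr}\Sigma}{\sqrt p}.$$
The first term is bounded in $L^{2+\varepsilon}$. Writing $u_i=Z/|Z|$, the second is the conditional expectation, given $u_i$, of $p^{-1/2}\sum_j\sigma_j(Z_j^2-1)$. It is therefore bounded in $L^4$.

Thus $\zeta_1^2$ is uniformly integrable in $n$. The weak law of large numbers for triangular arrays and (3) give
$$\hat\beta/p=\operatorname{Var}\zeta_1+o_{\mathbb P}(1)=(\tau-2)\mu_1^2+2\mu_2+o_{\mathbb P}(1).$$
Substituting these limits in the definition of $\hat\tau$ gives $\hat\tau\to(2+(\tau-2))_+=\tau$. ∎

**Lemma 7.** *$\|\tilde\Sigma-\Sigma\|_F^2/p\to0$ in probability.*

**Proof.** Let $m_n$ and $m$ solve (1) for $(H_\Sigma,c_n)$ and $(H,c)$, and let $F=\Psi(H,c)$. By (2), $m_n(z)$ stays in a compact subset of $\mathbb C^+$. Each limit point solves (1) for $(H,c)$. Thus $m_n\to m$, and $F_\sigma\Rightarrow F$ by (b). By (12), $H_S\Rightarrow F$ in probability.

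Also, $\|S\|\ge S_{pp}$. By (4), $S_{pp}$ has mean $\sigma_p$ and variance at most $C/n$. Using (5), every subsequence therefore has a further subsequence along which, almost surely,
$$H_S\Rightarrow F,\qquad\text{and}\qquad \sigma_p-1\le\|S\|\le b\ \text{ eventually}.$$
It suffices to prove convergence along such a subsequence, at a fixed outcome with these properties.

*The fitted law converges.* Let $P_\theta$ be the empirical law of $q_1(\theta),\dots,q_p(\theta)$. Each $q_j(\theta)$ lies between the $(j-1)/p$ and $j/p$ quantiles of $F_\theta$. Hence the distribution functions of $P_\theta$ and $F_\theta$ differ by at most $1/p$. Moreover, $D(\theta)$ is the squared $2$-Wasserstein distance between $P_\theta$ and $H_S$.

Both $P_\sigma$ and $H_S$ converge weakly to $F$ and are eventually supported in $[0,b]$. So $D(\sigma)\to0$. Since $D(\hat\theta)\le D(\sigma)$, it follows that $P_{\hat\theta}\Rightarrow F$, and then that $F_{\hat\theta}\Rightarrow F$.

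*The fitted spectrum converges.* Put $\hat H=H_{\operatorname{diag}\hat\theta}$, and let $\hat m$ solve (1) for $(\hat H,c_n)$. The convergence $F_{\hat\theta}\Rightarrow F$ gives $\hat m(z)\to m(z)$ for every $z\in\mathbb C^+$. Rearranging (1),
$$\int\frac{d\hat H(t)}{1+t\hat m}=\frac{c_n-1-z\hat m}{c_n}\ \longrightarrow\ \frac{c-1-zm}{c}=\int\frac{dH(t)}{1+tm}.$$
We may replace $\hat m$ by $m$ in the first integral, because (2) gives, uniformly in $t\ge0$,
$$\Big|\frac1{1+t\hat m}-\frac1{1+tm}\Big|\le\frac{|z|}{\eta\operatorname{Im}m}\,|\hat m-m| .$$
Thus the Stieltjes transform of $\hat H$ converges to that of $H$ at every point $-1/m(z)$. These points form an open subset of $\mathbb C^+$, since $m$ is analytic and nonconstant. By (b), $\hat H\Rightarrow H$.

*The cap.* Eventually $\sigma_p\le\|S\|+1\le b+1$, and then
$$|\tilde\Sigma_{jj}-\sigma_j|\le\min\big(|\hat\theta_j-\sigma_j|,\ b+1\big)\qquad\text{for all }j.$$
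The quantile functions of $\hat H$ and $H_\Sigma$ both converge almost everywhere to that of $H$. Bounded convergence gives $p^{-1}\sum_j(\tilde\Sigma_{jj}-\sigma_j)^2\to0$. ∎

The same proof covers any approximate minimizer with $D(\hat\theta)\le\inf D+o_{\mathbb P}(1)$.

**Proof of Theorem 1.** By (5) and Lemma 6, the event
$$E_n=\{\|S\|\le b,\ \hat\tau\le\tau+1\}$$
has probability tending to one. On this event $\|\tilde\Sigma\|\le b+1$. The Gamma law satisfies $\tau(r^*)=\hat\tau$ and
$$\mathbb E\big[\,|\sqrt p\,(r^*-1)|^4\mid X\big]=3\hat\tau^2+6\hat\tau^3/p .$$
So, after enlarging $M$ to another deterministic constant, both $(\Sigma,r)$ and $(\tilde\Sigma,r^*)$ are admissible on $E_n$.

For each value of the data in $E_n$, Theorem 2 gives
$$d_{\rm LP}\Big(\mathcal L\big(L(\Sigma,r)\big),\mathcal L\big(L(\tilde\Sigma,r^*)\mid X\big)\Big)\le C\Big(\frac{\|\tilde\Sigma-\Sigma\|_F}{\sqrt n}+|\hat\tau-\tau(r)|+n^{-\varepsilon/2}\Big)^{1/4}.$$
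The right side tends to zero in probability by Lemmas 6 and 7. ∎
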